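\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb{N}_0}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{Nahm sums for the $\mathrm{A}_2^{(1)}$ Rogers--Ramanujan-type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
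\maketitle

\begin{abstract}
The Kanade--Russell identities, proved by Warnaar, express a three-parameter family of principal characters of $\mathrm{A}_2^{(1)}$ as $(q;q)_\infty$ times a multisum. We show that each of these characters, for every modulus, is a single Nahm sum, without prefactor, signs or $q$-binomial coefficients. This answers a question of Tsuchioka. The result lifts to the two-variable generating function of three-row cylindric partitions. For the characters of least conformal weight and modulus prime to $3$ we also give an explicit positive definite Nahm sum, whose rank is linear in the modulus.
\end{abstract}

\section{Introduction}

Put $(z;q)_\infty:=\prod_{i\geq0}(1-zq^i)$ and, for $n\in\mathbb{Z}$, $(z;q)_n:=(z;q)_\infty/(zq^n;q)_\infty$. We shorten $(z;q)_n$ to $(z)_n$, so that $1/(q)_n$ vanishes for negative $n$, and write $\theta(z_1,\dots,z_r;q):=\prod_i(z_i;q)_\infty(q/z_i;q)_\infty$. For $0\leq a\leq k$ and $K=2k+3$, the Andrews--Gordon identities \cite{Andrews74} can be put in the form
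\begin{equation}\label{Eq_AG}
\sum_{x\in\NN^k}\frac{q^{\sum_{i,j}\min\{i,j\}x_ix_j+\sum_{i>a}(i-a)x_i}}{(q)_{x_1}\cdots(q)_{x_k}}
=\frac{(q^K;q^K)_\infty}{(q)_\infty}\,\theta(q^{a+1};q^K).
\end{equation}
The left-hand side is the prototype of a \emph{Nahm sum}. By this we mean a convergent series
\begin{equation}\label{Eq_Nahm}
\sum_{x\in\NN^N}\frac{q^{Q(x)+L(x)}}{(q^{d_1};q^{d_1})_{x_1}\cdots(q^{d_N};q^{d_N})_{x_N}},
\end{equation}
where $Q$ is a quadratic form, $L$ is a linear form and the $d_i$ are positive integers. The number $N$ is its rank. In work on Nahm's problem \cite{Zagier} one usually takes $d_i=1$ and $Q$ positive definite. We do not make these conditions part of the definition.

The $\mathrm{A}_2^{(1)}$-counterparts of the products in \eqref{Eq_AG} are the principal characters
\[
\chi^K_{a,b}(q):=\frac{(q^K;q^K)_\infty^2}{(q)_\infty^2}\,\theta\big(q^{a+1},q^{b+1},q^{a+b+2};q^K\big).
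\]
For $3\nmid K$ these are also the normalised characters of the vertex operator algebra $\mathcal{W}_3(3,K)$. The first multisums for them were found by Andrews, Schilling and Warnaar \cite{ASW}. A much larger family was conjectured by Kanade and Russell \cite{KR} and proved by Warnaar. To state it, let $\qbin{n}{m}=\qbin{n}{m}_q$ be the $q$-binomial coefficient, taken to be zero unless $0\leq m\leq n$, and set
\[
h_1(n,m):=\frac{1}{(q)_n(q)_m},\qquad
h_{-1}(n,m):=\frac{q^{2nm}}{(q)_n(q)_m},\qquad
h_0(n,m):=\frac{1}{(q)_{n+m}}\qbin{n+m}{n}_{q^3}.
\]

\begin{theorem}[{Warnaar \cite[Theorem 1.2]{W}}]\label{Thm_W}
Let $k\geq1$, $0\leq a,b\leq k$, $\tau\in\{-1,0,1\}$ and $K=3k+\tau+3$. With the convention $q^{\la_0}=q^{\mu_0}:=0$,
\begin{equation}\label{Eq_KR}
\chi^K_{a,b}(q)=(q)_\infty\!\sum_{\substack{\la_1\geq\dots\geq\la_k\geq0\\ \mu_1\geq\dots\geq\mu_k\geq0}}\!
\frac{1-q^{\la_a+\mu_b+1}}{(q)_{\la_k+\mu_k+1}}\,
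\frac{q^{\sum_{t}(\la_t^2-\la_t\mu_t+\mu_t^2)+\sum_{t>a}\la_t+\sum_{t>b}\mu_t}}
{\prod_{t=1}^{k-1}(q)_{\la_t-\la_{t+1}}(q)_{\mu_t-\mu_{t+1}}}\,h_\tau(\la_k,\mu_k).
\end{equation}
\end{theorem}

The prefactor $(q)_\infty$ in \eqref{Eq_KR} has no counterpart in \eqref{Eq_AG}. For $3\nmid K$ Warnaar removed it, obtaining his $\mathrm{A}_2^{(1)}$ Andrews--Gordon identities \cite[Theorems 7.2 and 7.3]{W}. Their summands contain nested $q$-binomial coefficients, and for general $a,b$ the character appears as a difference of two multisums.

In small moduli more is known. Feigin, Foda and Welsh \cite{FFW} found Nahm sums of rank four for $K=7$, and Tsuchioka \cite{Tsuchioka} found Nahm sums with $d_i\in\{1,3\}$ for $K=6$. In 2022 Tsuchioka asked whether every $\mathrm{A}_2^{(1)}$ Andrews--Gordon identity has a sum side of this kind. The question is recorded in \cite[Section 7]{W}, where the moduli $7$ and $8$ are treated and the method is reported to break down beyond them. A Nahm sum for $\chi^8_{0,0}$ was also found experimentally in \cite{CS}. More recently, Chern, Nguyen, Tran and Wakhare \cite{CNTW} lifted \eqref{Eq_KR} to cylindric partitions. Lau and Ono \cite{LO} matched the Andrews--Gordon sum for $\chi^K_{k,k}$ with a point count attached to the curve $X^3=Y^{K-3}$, and Huang, Lau and Ono \cite{HLO} evaluated such counts for all torus knot singularities. The multisums in these three papers are not, in general, Nahm sums.

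Our main result answers Tsuchioka's question. It covers every case of Theorem~\ref{Thm_W}, including the moduli divisible by $3$.

\begin{theorem}\label{Thm_main}
Let $k,a,b,\tau$ and $K$ be as in Theorem~\ref{Thm_W}. Then $\chi^K_{a,b}(q)$ is a single Nahm sum \eqref{Eq_Nahm} in which $Q$ and $L$ have nonnegative integer coefficients. If $3\nmid K$ then all $d_i$ are $1$, and if $3\mid K$ then $d_i\in\{1,3\}$. The data $N$, $d_1,\dots,d_N$ and $Q$ depend only on $K$ and $\max\{a,b\}$.
\end{theorem}

The proof constructs $Q$ and $L$ by a finite recursion. For $a\geq b$ it moves the denominator $(q)_{\la_k+\mu_k+1}$ through the multisum \eqref{Eq_KR}, lowering the indices of $\la$ and $\mu$ along the path
\[
(k,k)\to(k,k-1)\to(k-1,k-1)\to\dots\to(a,a)\to(a,a-1)\to\dots\to(a,0).
\]
At $(a,b)$ the denominator cancels the factor $1-q^{\la_a+\mu_b+1}$, and at the end of the path it cancels $(q)_\infty$. Each step leaves a $q$-binomial coefficient behind, and the path is chosen so that all of these can be absorbed by splitting summation variables. The idea of removing $(q)_\infty$ by transforming the sums over the $\mu_t$ one at a time is due to Warnaar \cite[Lemma 7.2]{W23}.

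The construction also keeps track of the largest part of a cylindric partition. Let $\GK_c(z,q):=\sum_\pi z^{\max\pi}q^{|\pi|}$, summed over the cylindric partitions of profile $c$, with the conventions of \cite{CNTW}.

\begin{corollary}\label{Cor_GK}
Let $0\leq b\leq a\leq k$ and $c=(K-a-b-3,a,b)$. There is a linear form $M$ with nonnegative integer coefficients such that $(zq)_\infty\GK_c(z,q)$ is the Nahm sum of Theorem~\ref{Thm_main} with $z^{M(x)}$ inserted in the summand.
\end{corollary}

The ranks in Theorem~\ref{Thm_main} can be very large, and we do not claim that $Q$ is positive definite. For $a=b=k$, the analogue of the first Rogers--Ramanujan identity, a different argument gives much smaller sums.

\begin{theorem}\label{Thm_definite}
Let $k\geq1$, $K\in\{3k+2,3k+4\}$ and $\ell:=\lfloor(K-4)/3\rfloor$. Then
\begin{equation}\label{Eq_definite}
\sum_{\substack{\la_1\geq\dots\geq\la_{K-4}\geq0\\ \mu_1\geq\dots\geq\mu_\ell\geq0}}\;
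\prod_{i=1}^{K-4}\frac{q^{\la_i^2+\la_i\mu_{\lceil(K-3-i)/3\rceil}}}{(q)_{\la_i-\la_{i+1}}}
\prod_{j=1}^{\ell}\frac{q^{\mu_j^2}}{(q)_{\mu_j-\mu_{j+1}}}=\chi^K_{k,k}(q),
\end{equation}
where $\la_{K-3}=\mu_{\ell+1}:=0$.
\end{theorem}

This is a Nahm sum in the differences $\la_i-\la_{i+1}$ and $\mu_j-\mu_{j+1}$. Each $\mu_j$ is coupled to exactly three of the $\la_i$, so completing the squares in the $\la_i$ leaves $\frac14\sum_j\mu_j^2$. Hence the quadratic form is positive definite. For $K=5$ we recover the first Rogers--Ramanujan identity, and for $K=7$ an identity from \cite{FFW}. For $K=10$ the exponent is
\[
\la_1^2+\dots+\la_6^2+\mu_1^2+\mu_2^2+\mu_2(\la_1+\la_2+\la_3)+\mu_1(\la_4+\la_5+\la_6),
\]
and both sides begin $1+2q+5q^2+8q^3+15q^4+24q^5+40q^6+60q^7+93q^8$.

\medskip
Section~\ref{Sec_prelim} collects two elementary lemmas. In Section~\ref{Sec_chain} we use them to follow Nahm sums along the $\mathrm{A}_2$ Bailey chain. Theorem~\ref{Thm_main} and Corollary~\ref{Cor_GK} are proved for $3\nmid K$ in Section~\ref{Sec_proof} and for $3\mid K$ in Section~\ref{Sec_three}. Section~\ref{Sec_definite} contains the proof of Theorem~\ref{Thm_definite}, and Section~\ref{Sec_outlook} lists what remains open.

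\section{Preliminaries}\label{Sec_prelim}

Throughout we take $0<q<1$. All terms of the infinite sums below are then nonnegative, so these sums may be rearranged freely. The final sums have terms with nonnegative Taylor coefficients, so the resulting identities also hold for formal power series.

For a finite list of variables $x=(x_1,\dots,x_N)$ we write $(q)_x:=(q)_{x_1}\cdots(q)_{x_N}$, and $\sum_x$ runs over $\NN^N$. A linear form in $x$ is \emph{effective} if its coefficients are nonnegative integers. A \emph{splitting} replaces each $x_i$ by a sum of one or more new variables, with disjoint sets of new variables for different $i$. Polynomials in $x$ keep their names after a splitting. Effective forms stay effective.

The iterated $q$-Chu--Vandermonde sum reads
\begin{equation}\label{Eq_Vdm}
\qbin{n_1+\dots+n_M}{J}=\sum_{j_1+\dots+j_M=J}q^{\sum_{u<u'}(n_u-j_u)j_{u'}}\prod_{u=1}^M\qbin{n_u}{j_u}.
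\end{equation}
The use we make of it in the next lemma is familiar from the knots--quivers correspondence \cite{KRSS}. A variant appears in \cite[Section 7]{W}.

\begin{lemma}\label{Lem_split}
Let $w$ be an effective form in $x$. There exist a splitting of $x$ into variables $y$, a linear form $j(y)$ such that $j$ and $w-j$ are effective, and a quadratic form $H(y)$ with coefficients in $\NN$, such that
\[
\frac{1}{(q)_x}\qbin{w(x)}{J}=\sum_y\frac{q^{H(y)}}{(q)_y}
\]
for all $x\in\NN^N$ and $J\in\mathbb{Z}$. Here the sum is over those $y$ that lie over $x$ and satisfy $j(y)=J$.
\end{lemma}

\begin{proof}
Write $w=n_1+\dots+n_M$, where each $n_u$ is one of the $x_i$ and repetitions are allowed. Apply \eqref{Eq_Vdm} and treat the factors $\qbin{n_u}{j_u}$ in turn. When its turn comes, $n_u$ is a sum of distinct current variables. A second use of \eqref{Eq_Vdm} produces one factor $\qbin{y}{i}$ for each variable $y$ in this sum, and
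\[
\frac1{(q)_y}\qbin{y}{i}=\frac1{(q)_i(q)_{y-i}}
\]
splits $y$ into two variables. After this step $j_u$ and $n_u-j_u$ are sums of variables. Hence $j:=j_1+\dots+j_M$ and $w-j$ are effective, and every exponent supplied by \eqref{Eq_Vdm} is a sum of products of two effective forms.
\end{proof}

For a single variable $i$ and $w=2i$ the procedure gives
\begin{equation}\label{Eq_two}
\frac1{(q)_i}\qbin{2i}{J}=\sum_{\substack{y_0+y_1+y_2+y_3=i\\ y_1+y_2+2y_3=J}}
\frac{q^{(y_0+y_2)(y_2+y_3)+y_1y_2}}{(q)_{y_0}(q)_{y_1}(q)_{y_2}(q)_{y_3}}.
\end{equation}

Our second tool is a classical transformation of a terminating ${}_1\phi_1$ series, see \cite[Appendix III]{GR}.

\begin{lemma}\label{Lem_move}
Let $n,m,r\in\NN$, $\ep\in\{0,1\}$ and $v\in\mathbb{Z}$, with $m+v-r\geq0$. Then
\[
\sum_{\la}\frac{q^{\la^2+(\ep-v)\la}}{(q)_{n-\la}(q)_{\la-r}(q)_{\la+m+\ep}}
=\frac{1}{(q)_{n+m+\ep}}\sum_{\la}\frac{q^{\la^2+(\ep-v)\la}}{(q)_{n-\la}}\qbin{m+v-r}{\la-r}.
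\]
\end{lemma}

\begin{proof}
By the $q$-binomial theorem,
\[
\frac{(q)_{n+m+\ep}}{(q)_{\la+m+\ep}}=\sum_i(-1)^iq^{\binom i2+i(\la+m+\ep+1)}\qbin{n-\la}{i}.
\]
With $\nu=\la+i$, the left-hand side multiplied by $(q)_{n+m+\ep}$ becomes
\[
\sum_\nu\frac{q^{\nu^2+(\ep-v)\nu}}{(q)_{n-\nu}(q)_{\nu-r}}\sum_i(-1)^iq^{\binom i2+i(m+v-\nu+1)}\qbin{\nu-r}{i}.
\]
The inner sum is $(q^{m+v-\nu+1})_{\nu-r}=(q)_{\nu-r}\qbin{m+v-r}{\nu-r}$.
\end{proof}

\section{Nahm sums along the $\mathrm{A}_2$ Bailey chain}\label{Sec_chain}

Fix $k$ and $\tau$. Starting from $F_k:=h_\tau$, define functions of $n,m\in\NN$ by
\begin{align}
\frac{G_t^\ep(n,m)}{(q)_{n+m+\ep}}&:=\sum_{\mu=0}^m\frac{q^{\mu^2-n\mu+\ep\mu}}{(q)_{m-\mu}}\,\frac{F_t(n,\mu)}{(q)_{n+\mu+\ep}},\label{Eq_Gdef}\\
\frac{F_{t-1}(n,m)}{(q)_{n+m+1}}&:=\sum_{\la=0}^n\frac{q^{\la^2+\la}}{(q)_{n-\la}}\,\frac{G_t^1(\la,m)}{(q)_{\la+m+1}},\label{Eq_Fdef}
\end{align}
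where $1\leq t\leq k$ and $\ep\in\{0,1\}$. Together these are the two halves of one step of the $\mathrm{A}_2$ Bailey chain of \cite{ASW}.

\begin{proposition}\label{Prop_shape}
Let $\tau=\pm1$ and $1\leq t\leq k$. There exist a finite list of variables $x$, linear forms $r,s,v$ and a polynomial $E$ of degree at most two without constant term, all with integer coefficients, such that
\begin{equation}\label{Eq_Gshape}
G_t^\ep(n,m)=\sum_x\frac{q^{E+\ep s-nv}}{(q)_x(q)_{n-r}(q)_{m-s}}
\end{equation}
for both values of $\ep$, and such that
\begin{itemize}
\item[\textup{(i)}] the forms $2r-s$, $s-v$ and $s+v-r$ are effective;
\item[\textup{(ii)}] $E+n^2-nv$ has nonnegative coefficients as a polynomial in $x$ and $n-r$.
\end{itemize}
\end{proposition}

Condition (i) makes $2s-r$ effective as well, and so $r$ and $s$ have nonnegative coefficients.

\begin{proof}
Alongside \eqref{Eq_Gshape} we consider representations
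\begin{equation}\label{Eq_Fshape}
F_t(n,m)=\sum_x\frac{q^{E}}{(q)_x(q)_{n-r}(q)_{m-s}}
\end{equation}
in which $2r-s$ and $2s-r$ are effective and $E$ has nonnegative coefficients.

For $\tau=1$, the function $F_k$ has the form \eqref{Eq_Fshape} with an empty list of variables. For $\tau=-1$, apply Lemma~\ref{Lem_move} to \eqref{Eq_Gdef} with $(n,m,r,v)\mapsto(m,n,0,-n)$. The upper entry of the $q$-binomial coefficient is $0$, so $G_k^\ep(n,m)=1/((q)_n(q)_m)$. This is \eqref{Eq_Gshape} with an empty list. It remains to carry out two inductive steps.

\medskip\noindent
\emph{From $F_t$ to $G_t^\ep$.}
Insert \eqref{Eq_Fshape} in \eqref{Eq_Gdef} and apply Lemma~\ref{Lem_move} with $(n,m,r,v)\mapsto(m,n,s,n)$. With $w:=2r-s$ this gives
\[
G_t^\ep(n,m)=\sum_{x,\mu}\frac{q^{E+\mu^2-n\mu+\ep\mu}}{(q)_x(q)_{n-r}(q)_{m-\mu}}\qbin{w+2(n-r)}{\mu-s}.
\]
By \eqref{Eq_Vdm}, the $q$-binomial coefficient equals
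\[
\sum_{j+J=\mu-s}q^{(w-j)J}\qbin{w}{j}\qbin{2(n-r)}{J}.
\]
Absorb the first $q$-binomial coefficient by Lemma~\ref{Lem_split} and the second by \eqref{Eq_two} with $i=n-r$. The new list of variables consists of the splitting of $x$ together with $y_1,y_2,y_3$. Put
\[
r':=r+y_1+y_2+y_3,\qquad s':=s+j+y_1+y_2+2y_3,\qquad v':=s'-y_2-y_3.
\]
Then $y_0=n-r'$ and $\mu=s'$. The exponent of $q$ is
\[
E+s'^2-ns'+\ep s'+(w-j)J+H+(y_0+y_2)(y_2+y_3)+y_1y_2.
\]
This has the form $E'+\ep s'-nv'$ with $E'$ independent of $n$, $m$ and $\ep$. Condition (i) holds because
\begin{align*}
2r'-s'&=(w-j)+y_1+y_2,\\
s'-v'&=y_2+y_3,\\
s'+v'-r'&=(2s-r)+2j+y_1+2y_3.
\end{align*}
Condition (ii) follows from
\begin{equation}\label{Eq_squares}
n^2-ns'+s'^2=\tfrac14(2n-s')^2+\tfrac34s'^2,
\end{equation}
since $2n-s'=2y_0+(2r'-s')$.

\medskip\noindent
\emph{From $G_t^1$ to $F_{t-1}$.}
Insert \eqref{Eq_Gshape} in \eqref{Eq_Fdef} and apply Lemma~\ref{Lem_move} with $\ep=1$. With $w:=s+v-r$ this gives
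\[
F_{t-1}(n,m)=\sum_{x,\la}\frac{q^{E+s+\la^2-\la v+\la}}{(q)_x(q)_{n-\la}(q)_{m-s}}\qbin{w+(m-s)}{\la-r}.
\]
By \eqref{Eq_Vdm},
\[
\frac1{(q)_{m-s}}\qbin{w+(m-s)}{\la-r}=\sum_{j+y=\la-r}\frac{q^{(w-j)y}}{(q)_y(q)_{m-s-y}}\qbin wj.
\]
Absorb $\qbin wj$ by Lemma~\ref{Lem_split} and add $y$ to the list of variables. We obtain \eqref{Eq_Fshape} for $F_{t-1}$, with
\[
r':=r+j+y,\qquad s':=s+y,\qquad E':=(E+r'^2-r'v)+s+r'+(w-j)y+H.
\]
The coefficients of $E'$ are nonnegative by (ii), used with $n-r=j+y$. Finally,
\[
2r'-s'=(2r-s)+2j+y\quad\text{and}\quad 2s'-r'=(s-v)+(w-j)+y
\]
are effective by (i).
\end{proof}

\section{Proof of Theorem~\ref{Thm_main} for moduli prime to three}\label{Sec_proof}

Let $\tau=\pm1$. Since $\chi^K_{a,b}=\chi^K_{b,a}$, we may assume that $a\geq b$. The summand of \eqref{Eq_KR} for $(a,b)=(0,0)$ is $q^{\la_1}$ times that for $(a,b)=(1,0)$. The argument below never transforms the sum over $\la_1$, so such a factor only alters the linear form $L$. We may therefore also assume that $a\geq1$.

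Put $\ep_t:=1$ for $t>b$ and $\ep_t:=0$ for $t\leq b$. Summing \eqref{Eq_KR} over all $\la_t,\mu_t$ with $t>a$, using \eqref{Eq_Gdef} and \eqref{Eq_Fdef}, we get
\[
\chi^K_{a,b}(q)=(q)_\infty\sum_{\substack{\la_1\geq\dots\geq\la_a\geq0\\ \mu_1\geq\dots\geq\mu_a\geq0}}
\frac{1-q^{\la_a+\mu_b+1}}{(q)_{\la_a+\mu_a+1}}\,
\frac{q^{\sum_{t=1}^a(\la_t^2-\la_t\mu_t+\mu_t^2+\ep_t\mu_t)}}{\prod_{t=1}^{a-1}(q)_{\la_t-\la_{t+1}}(q)_{\mu_t-\mu_{t+1}}}\,F_a(\la_a,\mu_a).
\]
For $b=0$ the factor $1-q^{\la_a+\mu_b+1}$ is absent. We now let $\mu_0$ denote a large integer, and insert the factor $(q)_\infty/(q)_{\mu_0-\mu_1}$ in the summand. This factor increases to $1$ as $\mu_0\to\infty$.

For fixed $\la_1,\dots,\la_a$ we transform the sums over $\mu_a,\mu_{a-1},\dots,\mu_1$, in this order. When we reach $\mu_t$, the summand contains $1/(q)_{\la_a+\mu_t+\ep_{t+1}}$. If $t\neq b$ then $\ep_{t+1}=\ep_t$. If $t=b$ we use
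\[
\frac{1-q^{\la_a+\mu_b+1}}{(q)_{\la_a+\mu_b+1}}=\frac1{(q)_{\la_a+\mu_b}}.
\]
In both cases we are left with $1/(q)_{\la_a+\mu_t+\ep_t}$.

For $t=a$, the sum over $\mu_a$ is $G_a^{\ep_a}(\la_a,\mu_{a-1})/(q)_{\la_a+\mu_{a-1}+\ep_a}$ by \eqref{Eq_Gdef}. We expand this by Proposition~\ref{Prop_shape}, and from now on write $\mu_a$ for the linear form $s$. For $t<a$ we apply Lemma~\ref{Lem_move} with
\[
(n,m,r,v,\ep)\mapsto(\mu_{t-1},\la_a,\mu_{t+1},\la_t,\ep_t).
\]
This produces $1/(q)_{\la_a+\mu_{t-1}+\ep_t}$, as required for the next step, together with a $q$-binomial coefficient with upper entry $w_t:=\la_t+\la_a-\mu_{t+1}$. We have
\begin{equation}\label{Eq_tops}
\begin{aligned}
w_{a-1}&=(\la_{a-1}-\la_a)+2(\la_a-r)+(2r-s),\\
w_{t-1}&=(\la_{t-1}-\la_t)+w_t-(\mu_t-\mu_{t+1}).
\end{aligned}
\end{equation}
So $w_t\geq0$ on the support of the summand, and the lemma applies.

After the last step, the factors $(q)_\infty$ and those that depend on $\mu_0$ combine to
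\[
\frac{(q)_\infty^2}{(q)_{\mu_0-\mu_1}(q)_{\la_a+\mu_0+\ep_1}},
\]
which increases to $1$ as $\mu_0\to\infty$. By monotone convergence,
\begin{equation}\label{Eq_final}
\chi^K_{a,b}(q)=\sum_x\sum_{\substack{\la_1,\dots,\la_a\\ \mu_1,\dots,\mu_{a-1}}}
\frac{q^{E+\la_a^2-\la_av+\ep_as}}{(q)_x(q)_{\la_a-r}}
\prod_{t=1}^{a-1}\frac{q^{\la_t^2-\la_t\mu_t+\mu_t^2+\ep_t\mu_t}}{(q)_{\la_t-\la_{t+1}}}\qbin{w_t}{\mu_t-\mu_{t+1}}.
\end{equation}

Take $x$, $\la_a-r$ and the differences $\la_t-\la_{t+1}$ as independent variables. By \eqref{Eq_tops} the form $w_{a-1}$ is effective, so Lemma~\ref{Lem_split} absorbs the $q$-binomial coefficient with $t=a-1$. After this splitting, $\mu_{a-1}-\mu_a$ and $w_{a-1}-(\mu_{a-1}-\mu_a)$ are effective forms. By \eqref{Eq_tops} again, so is $w_{a-2}$. Continuing down to $t=1$ removes all $q$-binomial coefficients, and leaves a sum of the form \eqref{Eq_Nahm} with all $d_i=1$.

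The exponent has integer coefficients. They are nonnegative by condition (ii) and by \eqref{Eq_squares}, because $\mu_t$ and $2\la_t-\mu_t$ have nonnegative coefficients for all $t<a$. The parameter $b$ enters only through the $\ep_t$, and hence only through $L$. This proves Theorem~\ref{Thm_main} for $3\nmid K$.

By \cite[Theorem 1.1]{CNTW}, for $0\leq b\leq a\leq k$ and all three values of $\tau$, the series $(zq)_\infty\GK_c(z,q)$ is the right-hand side of \eqref{Eq_KR} with $z^{\la_1}$ inserted in the summand. This factor passes unchanged through the above argument, at the end of which $\la_1$ is an effective form. This proves Corollary~\ref{Cor_GK} for $3\nmid K$.\qed

\begin{remark}
For $a=k$ the rank is easy to count. The variable $\la_t-\la_{t+1}$ with $t<k$ splits into $t+1$ variables, while $\la_k$ splits into $(k+1)^2$ variables if $\tau=1$ and into $k^2$ if $\tau=-1$. In both cases $N=(K-1)(K-2)/6-1$. For $K=7$ and $K=8$ this gives the ranks $4$ and $6$ found in \cite[Section 7]{W}.
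\end{remark}

\section{Moduli divisible by three}\label{Sec_three}

For $\tau=0$ we need two more identities. The first starts the induction of Section~\ref{Sec_chain}.

\begin{lemma}\label{Lem_seed}
For $n,m\in\NN$,
\[
h_0(n,m)=\sum_{\substack{i+c+2e+f=n\\ j+c+e+2f=m}}
\frac{q^{2ij+c(i+j)+3(if+je+ef)}}{(q)_i(q)_j(q)_c(q^3;q^3)_e(q^3;q^3)_f},
\]
where $i,j,c,e,f$ run over $\NN$.
\end{lemma}

\begin{proof}
We use the standard orbit count for representations of a Dynkin species. Both sides are rational in $q$, so we may take $q=1/p$ for a prime $p$. Let $\mathbb{F}:=\mathbb{F}_p$ and $\mathbb{E}:=\mathbb{F}_{p^3}$. Consider triples $X=(V,U,\phi)$, where $V$ is an $\mathbb{F}$-space, $U$ is an $\mathbb{E}$-space and $\phi\colon U\to V\otimes_{\mathbb{F}}\mathbb{E}$ is $\mathbb{E}$-linear. These are the representations of a species of type $\mathrm{G}_2$. If $(N,n):=(\dim_{\mathbb{F}}V,\dim_{\mathbb{E}}U)$, the Euler form is
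\[
\langle X,X'\rangle:=\dim_{\mathbb{F}}\Hom(X,X')-\dim_{\mathbb{F}}\Ext^1(X,X')=NN'+3nn'-3nN'.
\]
By the theory of Dlab and Ringel \cite{DR} there are six indecomposables, with dimension vectors
\[
(0,1),\quad(1,1),\quad(3,2),\quad(2,1),\quad(3,1),\quad(1,0).
\]
Their endomorphism rings are fields, and for any ordered pair of them at most one of $\Hom$ and $\Ext^1$ is nonzero. The Euler form therefore determines both dimensions.

The map $\phi$ is injective precisely when $(0,1)$ is not a summand of $X$. Let the other five indecomposables occur with multiplicities $i,e,c,f,j$, in the order listed. Then $n=i+c+2e+f$ and $m:=N-n=j+c+e+2f$. Moreover,
\begin{gather*}
D:=\dim_{\mathbb{F}}\Ext^1(X,X)=2ij+c(i+j)+3(if+je+ef),\\
|\Aut X|=q^{-\langle X,X\rangle-D}(q)_i(q)_j(q)_c(q^3;q^3)_e(q^3;q^3)_f.
\end{gather*}
The isomorphism classes of such $X$ correspond to the orbits of $\mathrm{GL}_N(\mathbb{F})$ on the $n$-dimensional subspaces of $\mathbb{E}^N$. Hence
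\[
\sum_X\frac1{|\Aut X|}=\frac{1}{|\mathrm{GL}_N(\mathbb{F})|}\qbin Nn_{p^3}=q^{N^2+3n^2-3nN}\,h_0(n,m).
\]
Cancelling $q^{\langle X,X\rangle}$ gives the claim.
\end{proof}

The second identity is used at the very end. Fix $M\geq1$, and let $y=(y_B)$ be a list of variables indexed by the words $B\in\{1,\dots,M\}^3$. Let $x_i(y):=\sum_B m_i(B)y_B$, where $m_i(B)$ is the number of letters $i$ in $B$.

\begin{lemma}\label{Lem_cubic}
There is a polynomial $R(y)$ of degree at most two, with coefficients in $\NN$ and no constant term, such that for all $x\in\NN^M$ with $x_1+\dots+x_M=3e$,
\[
\frac{(q)_{3e}}{(q^3;q^3)_e}\,\frac1{(q)_x}=\sum_{y\,:\,x(y)=x}\frac{q^{R(y)}}{\prod_B(q^3;q^3)_{y_B}}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the coefficient of $u_1^{x_1}\cdots u_M^{x_M}$ in the modified Macdonald polynomial $\widetilde H_{(3^e)}(u;q,t)$ at $t=q^3$. We compute $C$ in two ways.

The formula of Haglund, Haiman and Loehr \cite[Theorem 2.2]{HHL} gives $C=\sum q^{\inv+3\maj}$, summed over the fillings with content $x$ of $e$ rows of length three. Read a filling row by row from the top, as a word $w_1\cdots w_{3e}$. The attacking pairs are the pairs of positions $i<i'$ with $i'-i<3$. A descent $w_i>w_{i+3}$ in the $\rho$th row from the top and the $\kappa$th column contributes $3\rho-(3-\kappa)=i$. Thus
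\[
\inv+3\maj=\#\{(i,i'):0<i'-i<3,\ w_i>w_{i'}\}+\sum_{w_i>w_{i+3}}i.
\]
This is the $3$-major index. By Kadell \cite{Kadell}, see also Assaf \cite[Section 3]{Assaf}, it has the same distribution as the inversion number on words of given content. Therefore $C=(q)_{3e}/(q)_x$.

On the other hand, Corteel, Haglund, Mandelshtam, Mason and Williams \cite[Section 3]{CHMMW} express $\widetilde H_{(3^e)}$ as a sum over the fillings of $e$ columns of height three in which the columns are sorted with respect to a fixed total order. Such a filling is determined by the multiplicities $y_B$ of its columns, and has weight
\[
q^{\maj}\,t^{\inv}\,\frac{(t;t)_e}{\prod_B(t;t)_{y_B}}.
\]
Here $\maj$ is a sum of nonnegative contributions of single columns, so it is an effective form in $y$. The statistic $\inv$ counts triples of cells that lie in two columns, and two equal columns contribute nothing. So $\inv$ is a quadratic form in $y$ with coefficients in $\NN$. Setting $t=q^3$ gives the lemma, with $R=\maj+3\inv$.
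\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main} and Corollary~\ref{Cor_GK} for $3\mid K$]
Put $r:=c+2e+f$ and $s:=c+e+2f$, and insert Lemma~\ref{Lem_seed} in \eqref{Eq_Gdef} with $t=k$. Then $i=n-r$ and $j=\mu-s$. The coefficient of $\mu$ in the exponent is
\[
\ep-n+2(n-r)+c+3e=\ep+n-s.
\]
We apply Lemma~\ref{Lem_move} with $(n,m,r,v)\mapsto(m,n,s,s-n)$. The upper entry of the $q$-binomial coefficient is $0$, so only $\mu=s$ survives:
\[
G_k^\ep(n,m)=\sum_{c,e,f}\frac{q^{s^2-ns+\ep s+(n-r)(c+3f)+3ef}}{(q)_c(q^3;q^3)_e(q^3;q^3)_f(q)_{n-r}(q)_{m-s}}.
\]
Define $\gamma(3e):=(q)_{3e}/(q^3;q^3)_e$, and $\gamma(n):=0$ if $3\nmid n$. In the variables $x=(c,x',x''):=(c,3e,3f)$, the last sum has the form \eqref{Eq_Gshape} with $v=e-f$ and with an additional factor $\gamma(x')\gamma(x'')$ in the summand. Condition (i) holds because
\[
2r-s=c+x',\qquad s-v=c+x'',\qquad s+v-r=0,
\]
and condition (ii) holds by \eqref{Eq_squares}.

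The arguments of Sections~\ref{Sec_chain} and~\ref{Sec_proof} now apply without change. Indeed, the factor $\gamma(x')\gamma(x'')$ is nonnegative and is merely carried along. The coefficients of $r,s,v$ and $E$ are now rational, but their values are integers wherever this factor is nonzero, which is all that Lemma~\ref{Lem_move} needs. The forms to which Lemma~\ref{Lem_split} is applied are effective by (i), as before.

We obtain
\[
\chi^K_{a,b}(q)=\sum_x\gamma(x')\gamma(x'')\,\frac{q^{Q(x)+L(x)}}{(q)_x},
\]
where $Q$ and $L$ have nonnegative coefficients, and $x'$ and $x''$ are now the sums of two disjoint sets of variables. Applying Lemma~\ref{Lem_cubic} to each of these two sets gives a Nahm sum with $d_i\in\{1,3\}$. All the linear forms from which the exponent was built, including $\la_1$, take integer values on the support of the summand. They therefore have integer coefficients in the final variables. As before, $b$ affects only the linear part of the exponent.
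\end{proof}

\section{Positive definite Nahm sums}\label{Sec_definite}

To prove Theorem~\ref{Thm_definite} we exchange one step of the $\mathrm{A}_2$ Bailey chain for three steps of the classical Bailey chain and one further summation. This ratio of three to one is the pattern of the root system $\mathrm{G}_2$, and the construction was suggested by Ishii's formulas relating Whittaker functions on $\mathrm{G}_2$ and $\mathrm{SL}_3$ \cite{Ishii}.

The two Bailey chains are given by the operators
\[
(\mathcal{B}f)(n):=\sum_{r=0}^n\frac{u^rq^{r^2}}{(q)_{n-r}}\,f(r),\qquad
(\mathcal{K}f)(n,m):=\sum_{r=0}^n\sum_{s=0}^m\frac{z^{r+s}q^{r^2-rs+s^2}}{(q)_{n-r}(q)_{m-s}}\,f(r,s).
\]
We write $\mathcal{B}_n(u)$ to display the variable on which $\mathcal{B}$ acts and its parameter. The classical Bailey lemma \cite{Andrews84} states that $\phi_y(n):=1/((q)_{n-y}(uq)_{n+y})$ satisfies $\mathcal{B}\phi_y=u^yq^{y^2}\phi_y$. The $\mathrm{A}_2$ Bailey lemma of \cite{ASW}, in the form \cite[Theorem 4.2]{W}, states that
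\[
\Phi_{n,m}(z,w):=\frac{(zwq)_{n+m}}{(q)_n(zq)_n(zwq)_n(q)_m(wq)_m(zwq)_m}
\]
satisfies
\begin{equation}\label{Eq_A2}
\Phi_{n,m}(z,w)=\sum_{r=0}^n\sum_{s=0}^m\frac{z^rw^sq^{r^2-rs+s^2}}{(q)_{n-r}(q)_{m-s}}\,\Phi_{r,s}(z,w).
\end{equation}

\begin{lemma}\label{Lem_sym}
For $\la,i,j\in\NN$ let
\[
\Omega_{\la,i,j}(u):=\frac{(uq)_{\la+i+j}}{(q)_\la(q)_i(q)_j(uq)_{\la+i}(uq)_{\la+j}(uq)_{i+j}}.
\]
Then $\mathcal{B}_\la(u)\Omega=\mathcal{B}_i(u)\Omega=\mathcal{B}_j(u)\Omega$.
\end{lemma}

\begin{proof}
The terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR}, with parameters $u,q^{-\la},q^{-i},q^{-j}$, can be written as
\[
\Omega_{\la,i,j}(u)=\sum_{y\geq0}\frac{1-uq^{2y}}{1-u}\,\frac{(u)_y}{(q)_y}\,(-uq)^yq^{3\binom y2}\,\phi_y(\la)\phi_y(i)\phi_y(j).
\]
Each of the three operators multiplies the $y$th term by $u^yq^{y^2}$.
\end{proof}

For $n,m,\la,\mu\in\NN$ with $\mu\leq\min\{n,m\}$ define
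\[
\Psi_{n,m}(\la,\mu):=\frac{\Omega_{\la,n-\mu,m-\mu}(zq^\mu)}{(zq)_\mu^2}
=\frac{(zq)_{\la+n+m-\mu}}{(q)_\la(zq)_{\la+n}(zq)_{\la+m}(q)_{n-\mu}(q)_{m-\mu}(zq)_{n+m-\mu}},
\]
and put $\Psi_{n,m}(\la,\mu):=0$ for larger $\mu$.

\begin{proposition}\label{Prop_exchange}
With $\mathcal{K}$ acting on $(n,m)$,
\[
\mathcal{K}\,\Psi_{n,m}(\la,\mu)=\sum_{\nu\geq\mu}\frac{z^{2\nu}q^{\nu^2}}{(q)_{\nu-\mu}}\,\mathcal{B}_\la(zq^\nu)^3\,\Psi_{n,m}(\la,\nu).
\]
\end{proposition}

\begin{proof}
For $r\geq s$, the function $\Psi_{r,s}(\la,\mu)$ equals $\Phi_{\la,s-\mu}(zq^s,q^{r-s})$ up to a factor independent of $\la$ and $\mu$. Thus \eqref{Eq_A2} gives
\[
\Psi_{r,s}(\la,\mu)=\sum_{\nu\geq\mu}\frac{q^{(r-\nu)(s-\nu)}}{(q)_{\nu-\mu}}\,\mathcal{B}_\la(zq^\nu)\,\Psi_{r,s}(\la,\nu).
\]
By symmetry this also holds for $r<s$. Apply $\mathcal{K}$ to both sides. For $r=\nu+i$ and $s=\nu+j$ we have
\[
z^{r+s}q^{r^2-rs+s^2+(r-\nu)(s-\nu)}=z^{2\nu}q^{\nu^2}\,(zq^\nu)^{i+j}q^{i^2+j^2}.
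\]
So for fixed $\nu$ the sums over $r$ and $s$ act on $\Omega_{\la,i,j}(zq^\nu)$ as $z^{2\nu}q^{\nu^2}\mathcal{B}_i(zq^\nu)\mathcal{B}_j(zq^\nu)$. Operators in different variables commute, and so Lemma~\ref{Lem_sym} lets us replace $\mathcal{B}_i\mathcal{B}_j\mathcal{B}_\la$ by $\mathcal{B}_\la^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_definite}]
Take $z=1$, write $K=3\ell+4+\delta$ with $\delta\in\{0,1\}$, and let
\[
\beta(n,m):=\frac1{(q)_n(q)_m(q)_{n+m}}=(q)_\infty^2\lim_{\la\to\infty}\Psi_{n,m}(\la,0).
\]
Theorem~\ref{Thm_W} with $a=b=k$ states that $\chi^K_{k,k}(q)$ is $(q)_\infty^3$ times the large-$n,m$ limit of $\mathcal{K}^k\beta$ if $\delta=0$, and of $\mathcal{K}^k(q^{2nm}\beta)$ if $\delta=1$. In the first case $k=\ell$. In the second case $k=\ell+1$, and the evaluation of $G_k^0$ for $\tau=-1$ in Section~\ref{Sec_chain} shows that $\mathcal{K}(q^{2nm}\beta)=\mathcal{B}_n(1)\beta$. Using Lemma~\ref{Lem_sym}, in both cases we get
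\[
\chi^K_{k,k}(q)=(q)_\infty^5\lim_{\la,n,m\to\infty}\mathcal{B}_\la(1)^\delta\,\mathcal{K}^\ell\,\Psi_{n,m}(\la,0).
\]
Now apply Proposition~\ref{Prop_exchange} a total of $\ell$ times. Name the successive variables $\nu$ as $\mu_\ell\leq\dots\leq\mu_1$, and the summation variables of the $3\ell+\delta$ operators $\mathcal{B}_\la$ as $\la_1\geq\dots\geq\la_{K-4}$. The result is the sum in \eqref{Eq_definite}, with $1/(q)_{\la_{K-4}}$ replaced by
\[
\frac{(q)_\infty^5}{(q)_{\la-\la_1}}\,\Psi_{n,m}(\la_{K-4},\mu_1).
\]
This tends to $1/(q)_{\la_{K-4}}$ as $\la,n,m\to\infty$. All limits may be taken termwise, since $\Psi$ is bounded and the quadratic forms are positive definite.
\end{proof}

\section{Outlook}\label{Sec_outlook}

A full analogue of \eqref{Eq_AG} would consist of one positive definite quadratic form for each modulus $K$, and one linear form for each dominant weight. Theorem~\ref{Thm_main} falls short of this in two ways.

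First, it has the same range of weights as Theorem~\ref{Thm_W}. The weights that Kanade and Russell place below the line, for which two of $a$, $b$ and $K-a-b-3$ exceed $k$, are not covered. Our argument needs the upper entries of all $q$-binomial coefficients to be linear forms without constant term. For those weights we have not found a multisum with this property in general.

Second, the form $Q$ depends on $\max\{a,b\}$, and its rank grows very quickly with $k-\max\{a,b\}$. Theorem~\ref{Thm_definite} shows that even the quadratic rank obtained for $a=b=k$ is far from minimal. We do not know whether linear rank, or positive definiteness, can be achieved for all $0\leq a,b\leq k$.

The corresponding question for arbitrary weights of $\mathrm{A}_{r-1}^{(1)}$ with $r\geq4$ is not addressed here.

\begin{thebibliography}{99}

\bibitem{Andrews74}
G.~E. Andrews, An analytic generalization of the Rogers--Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. USA} \textbf{71} (1974), 4082--4085.

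\bibitem{Andrews84}
G.~E. Andrews, Multiple series Rogers--Ramanujan type identities, \emph{Pacific J. Math.} \textbf{114} (1984), 267--283.

\bibitem{ASW}
G.~E. Andrews, A.~Schilling and S.~O. Warnaar, An $\mathrm{A}_2$ Bailey lemma and Rogers--Ramanujan-type identities, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 677--702.

\bibitem{Assaf}
S.~H. Assaf, A generalized major index statistic, arXiv:0807.0433.

\bibitem{CNTW}
S.~Chern, T.~Nguyen, C.~Tran and T.~Wakhare, The bivariate generating function for cylindric partitions of rank three, arXiv:2610.40079.

\bibitem{CHMMW}
S.~Corteel, J.~Haglund, O.~Mandelshtam, S.~Mason and L.~Williams, Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials, \emph{Selecta Math. (N.S.)} \textbf{28} (2022); arXiv:2004.11907.

\bibitem{DR}
V.~Dlab and C.~M. Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} \textbf{6} (1976), no.~173.

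\bibitem{FFW}
B.~Feigin, O.~Foda and T.~A. Welsh, Andrews--Gordon type identities from combinations of Virasoro characters, \emph{Ramanujan J.} \textbf{17} (2008), 33--52.

\bibitem{GR}
G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{HHL}
J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} \textbf{18} (2005), 735--761.

\bibitem{HLO}
Y.~Huang, K.~Lau and K.~Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem{Ishii}
T.~Ishii, Whittaker functions on real semisimple Lie groups of rank two, \emph{Canad. J. Math.} \textbf{62} (2010), 563--581.

\bibitem{Kadell}
K.~W.~J. Kadell, Weighted inversion numbers, restricted growth functions, and standard Young tableaux, \emph{J. Combin. Theory Ser. A} \textbf{40} (1985), 22--44.

\bibitem{KR}
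S.~Kanade and M.~C. Russell, Completing the $\mathrm{A}_2$ Andrews--Schilling--Warnaar identities, \emph{Int. Math. Res. Not. IMRN} (2023); arXiv:2203.05690.

\bibitem{KRSS}
P.~Kucharski, M.~Reineke, M.~Sto\v{s}i\'c and P.~Su{\l}kowski, Knots-quivers correspondence, \emph{Adv. Theor. Math. Phys.} \textbf{23} (2019), 1849--1902.

\bibitem{LO}
K.~Lau and K.~Ono, Modularity of point counts for the curves $X^a=Y^b$: new Rogers--Ramanujan identities, arXiv:2608.05480.

\bibitem{Tsuchioka}
S.~Tsuchioka, An example of $A_2$ Rogers--Ramanujan bipartition identities of level 3, preprint, 2022.

\bibitem{W23}
S.~O. Warnaar, The $\mathrm{A}_2$ Andrews--Gordon identities and cylindric partitions, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{10} (2023), 715--765.

\bibitem{W}
S.~O. Warnaar, An $\mathrm{A}_2$ Bailey tree and $\mathrm{A}_2^{(1)}$ Rogers--Ramanujan-type identities, arXiv:2303.09069.

\bibitem{Zagier}
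D.~Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\bibitem{CS}
\emph{3d Chern--Simons matter theories from generalized Argyres--Douglas theories}, preprint, arXiv:2512.15201.

\end{thebibliography}

\end{document}
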